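\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[Singular continuous spectrum in twisted waveguides]{The optimal decay rate for the absence of singular continuous spectrum in twisted waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian in a tube whose bounded cross-section is rotated through an angle $\theta(x_3)$. We prove that if $\theta'$ is bounded and approaches a constant at each end at the rate $O(|x_3|^{-1})$, then the singular continuous spectrum is empty and the eigenvalues can accumulate only at thresholds. Nothing is assumed about $\theta''$ or about the boundary of the cross-section. We then show that this rate is optimal. For any function $w$ tending to infinity, smooth perturbations of a constant twisting bounded by $w(|x_3|)/(1+|x_3|)$ can produce embedded singular continuous spectrum, or eigenvalues dense in an interval. This happens for every non-zero constant twisting and every connected cross-section which is not rotationally invariant, and also for zero twisting under a non-degeneracy condition.
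\end{abstract}
\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be a non-empty bounded open set and let $\Omega:=\omega\times\R$. Given a Lipschitz function $\theta:\R\to\R$, turn the cross-section of $\Omega$ at height $x_3$ through the angle $\theta(x_3)$ around the $x_3$-axis. This produces the twisted tube $\Omega_\theta$, whose Dirichlet Laplacian we call $\mathcal H_\theta$. After untwisting, $\mathcal H_\theta$ becomes an operator $H_{\theta'}$ in $L^2(\Omega)$, see \eqref{form}. When $\theta'=\beta$ is constant, the spectrum is an absolutely continuous half-line. Our aim is to determine how fast $\eps:=\beta-\theta'$ must decay for the singular continuous spectrum to remain empty.

Briet, Kova\v r\'ik and Raikov \cite[Theorem 2.7]{BKR} showed by Mourre's method that the conditions
\begin{equation}\label{old}
\partial\omega\in C^2,\qquad \eps\in C^1(\R),\qquad |\eps|+|\eps'|=O(|x_3|^{-2})
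\end{equation}
are sufficient, and that they make the point spectrum locally finite outside a discrete set. We know of no later improvement of this theorem. Commutator methods have also been applied to bent tubes \cite{KT} and to short-range perturbations of straight tubes \cite{Ti}. Slowly decaying perturbations of the twisting appear in \cite{BKRS,Ra}, which concern the discrete spectrum.

In Theorem \ref{main} we replace \eqref{old} by the single condition $\eps=O(|x_3|^{-1})$, with an arbitrary constant. The exceptional set becomes smaller, and the two ends may have different limiting twistings. Theorem \ref{sharp} shows that no slower rate is admissible.

The model for this dichotomy is the work of Kiselev \cite{Ki} on $-d^2/dx^2+V$ on the half-line. He proved that $V=O(1/x)$ excludes singular continuous spectrum and that any slower rate allows it. The corresponding results on embedded eigenvalues are due to Kiselev, Last and Simon \cite{KLS}, and to Naboko \cite{Na} and Simon \cite{Si2}. Liu \cite{Li} proved a discrete version of the first half of Kiselev's theorem, and Jitomirskaya and Liu \cite{JL} carried the second half over to asymptotically hyperbolic manifolds. These works rest on the analysis of scalar one-dimensional equations. In a twisted tube the perturbation has second order, and it couples several propagating modes to each other and to infinitely many evanescent ones.

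Our proof of Theorem \ref{main} follows the amplitudes of the propagating modes from one dyadic scale to the next. Their size changes only through backscattering, which we estimate by a large sieve inequality. This inequality is used twice. It first shows that the generalized eigenfunctions of the singular spectrum decay at a power rate. It then shows that such decay occurs at only finitely many energies in a given interval; here we adapt the almost orthogonality idea of \cite{KLS,Ki}. For Theorem \ref{sharp} we borrow from \cite{Ki} the plan of splitting eigenvalues repeatedly so as to obtain a Cantor measure. The splitting itself is done differently, by realizing prescribed symplectic matrices as approximate transfer matrices.

Section \ref{s-main} contains the precise statements. Sections \ref{s-modes} and \ref{s-ampl} reduce the eigenvalue equation to an approximate finite system, and Theorem \ref{main} is proved in Section \ref{s-proof}. In Section \ref{s-control} we show how to steer that system, and in Section \ref{s-sharp} we prove Theorem \ref{sharp}.

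\section{Main results}\label{s-main}

\subsection{Notation}
We write $x$ for $x_3$, and view functions on $\Omega$ as functions of $x$ with values in $L^2(\omega)$. Scalar products and dualities are antilinear in the first argument. For $I\subset\R$, the norm $\|\cdot\|_{L^2(I)}$ involves integration over $x\in I$. Put
$$D:=-i\partial_x,\qquad \partial_\tau:=x_1\partial_2-x_2\partial_1,\qquad \Lambda:=-i\partial_\tau .$$
For real $g\in L^\infty(\R)$ let $H_g$ be the operator associated with the closed form
\begin{equation}\label{form}
Q_g[u]:=\|\nabla_\omega u\|^2+\|(D+g\Lambda)u\|^2,\qquad u\in H^1_0(\Omega).
\end{equation}
The untwisting map is bi-Lipschitz, preserves the volume and the coordinate $x$, and carries $\mathcal H_\theta$ to $H_{\theta'}$.

\subsection{Constant twisting}
For $\beta\in\R$, the Fourier transform in $x$ decomposes $H_\beta$ into the operators
$$h_\beta(k)=-\Delta_\omega+(k+\beta\Lambda)^2,\qquad k\in\R,$$
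defined by their forms on $H^1_0(\omega)$. They constitute a self-adjoint holomorphic family of type (B) with compact resolvent. Hence there are real-analytic eigenvalues $\lambda_\ell(k)$ and an orthonormal basis of eigenfunctions $\phi_\ell(k)$, real-analytic with values in $H^1_0(\omega)$; see \cite[Theorem VII.3.9 and Section VII.4]{Ka}. Set
$$\T_\beta:=\{\lambda_\ell(k):\ \ell\in\mathbb N,\ k\in\R,\ \lambda_\ell'(k)=0\},\qquad E_\beta:=\min\sigma(h_\beta(0)).$$

\begin{lemma}\label{thr}
The set $\T_\beta$ of thresholds is locally finite. Moreover, $h_\beta(k)\ge E_\beta+ck^2$ for some $c>0$.
\end{lemma}

The second assertion is \cite[Theorem 3.1]{BKRS}, and for regular $\omega$ the first is contained in \cite{BKR}. We give a proof for general $\omega$ in Section \ref{s-modes}.

\subsection{Absence of singular continuous spectrum}

\begin{theorem}\label{main}
Let $\omega$ be a non-empty bounded open set and let $g\in L^\infty(\R;\R)$ satisfy
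$$g(x)=\beta_\pm+O(|x|^{-1}),\qquad x\to\pm\infty,$$
with $\beta_\pm\in\R$. Put $\T:=\T_{\beta_+}\cup\T_{\beta_-}$. Then:
\begin{itemize}
\item[(a)] $H_g$ has finitely many eigenvalues, counted with multiplicity, in each compact interval disjoint from $\T$;
\item[(b)] $\sigma_{\rm sc}(H_g)=\emptyset$;
\item[(c)] $\sigma_{\rm ac}(H_g)=\sigma_{\rm ess}(H_g)=[\min\{E_{\beta_+},E_{\beta_-}\},\infty)$.
\end{itemize}
\end{theorem}

The exceptional set of \cite{BKR} contains, besides $\T_\beta$, the energies at which two bands cross with slopes of opposite signs. These are not exceptional here.

By \cite[Corollary 2.4]{BKR}, the wave operators for the pair $(H_g,H_\beta)$ exist and are complete if $\partial\omega\in C^2$, $g\in C^1(\R)$, $g'$ is bounded, and $g-\beta=O(|x|^{-\alpha})$ with $\alpha>1$. Part (b) therefore gives the following.

\begin{corollary}
Under these conditions the wave operators are asymptotically complete, for every $\alpha>1$.
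\end{corollary}

\subsection{Optimality of the decay rate}
Let $\mu_1\le\mu_2\le\dots$ be the Dirichlet eigenvalues of $\omega$, with real orthonormal eigenfunctions $\varphi_j$. We consider two situations.
\begin{itemize}
\item[(G1)] $\beta\ne0$, and $\omega$ is connected and does not coincide, up to a null set, with a set invariant under all rotations about the origin.
\item[(G2)] $\beta=0$, and for some $n\ge2$ we have $\mu_1<\dots<\mu_n<\mu_{n+1}$ and the graph on $\{1,\dots,n\}$ which joins $j$ to $l$ when $(\varphi_j,\partial_\tau\varphi_l)\neq0$ is connected.
\end{itemize}

\begin{theorem}\label{sharp}
Assume {\rm(G1)} or {\rm(G2)}. There is a compact interval $J\subset(E_\beta,\infty)\setminus\T_\beta$ of positive length with the following property. Let $w:[0,\infty)\to(0,\infty)$ tend to infinity, and consider real $\eps\in C^\infty(\R)$ such that
\begin{equation}\label{env}
|\eps(x)|+|\eps'(x)|\le \frac{w(|x|)}{1+|x|},\qquad x\in\R .
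\end{equation}
\begin{itemize}
\item[(a)] For some such $\eps$, the operator $H_{\beta-\eps}$ has singular continuous spectrum in $J$.
\item[(b)] Given a countable subset of $J$, for some such $\eps$ all its points are eigenvalues of $H_{\beta-\eps}$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\omega$ is rotationally invariant, then $\Omega_\theta=\Omega$ for all $\theta$, so this case has to be excluded. Condition (G2) holds, for example, for $\omega=(0,2)\times(0,1)$ with $n=2$. For $\beta=0$ and non-symmetric cross-sections violating (G2), Theorem \ref{main} applies, but we do not decide whether its rate is optimal.
\end{remark}

\section{Modes of a constantly twisted tube}\label{s-modes}

\begin{proof}[Proof of Lemma \ref{thr}]
Let $R:=\sup_\omega|(x_1,x_2)|$. Since $\|\Lambda\phi\|\le R\|\nabla\phi\|$, the form of $h_\beta(k)$ satisfies
\begin{equation}\label{coer}
h_\beta(k)[\phi]\ge c\,(\|\nabla\phi\|^2+k^2\|\phi\|^2),\qquad k\in\R .
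\end{equation}
The Feynman--Hellmann formula gives $|\lambda_\ell'|\le2\sqrt{\lambda_\ell}$. Thus $\lambda_\ell(k)\le C$ bounds both $|k|$ and $\lambda_\ell(0)$, which leaves finitely many $\ell$. Each $\lambda_\ell$ is analytic and non-constant, so $\T_\beta$ is locally finite.

Where $\phi\ne0$, write $\bar\phi\nabla\phi/|\phi|=\nabla|\phi|+i\mathbf j$ and $\mathbf j_\tau=x_1\mathbf j_2-x_2\mathbf j_1$. Then
$$h_\beta(k)[\phi]-h_\beta(0)[|\phi|]=\int_\omega\big(|\mathbf j|^2+(k|\phi|+\beta\mathbf j_\tau)^2\big)\ge\frac{k^2\|\phi\|^2}{1+\beta^2R^2}.\qedhere$$
\end{proof}

Fix $\beta$ and a compact interval $J$ disjoint from $\T_\beta$. All estimates below are uniform in $E\in J$. The pairs $(\ell,k)$ with $\lambda_\ell(k)=E$ form finitely many analytic branches $(\ell_j,k_j(E))$, which we call \emph{modes}; there may be none. Put
$$v_j:=\lambda'_{\ell_j}(k_j)=1/k_j'(E),\quad \sigma_j:=\operatorname{sgn}v_j,\quad \varphi_j:=\phi_{\ell_j}(k_j),\quad \nu_{jl}:=k_j-k_l .$$

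We pass to a first order system. Let $\K:=H^1_0(\omega)\times L^2(\omega)$, normed by $\|(u,p)\|^2=\|\nabla u\|^2+\|p\|^2$, and $\K^*:=H^{-1}(\omega)\times L^2(\omega)$. Define bounded operators from $\K$ to $\K^*$ by
\begin{gather*}
\Sigma(u,p):=(p,u),\qquad B(u,p):=(\Lambda p,\Lambda u),\\
T_E(k)(u,p):=\big((k+\beta\Lambda)p-(\Delta_\omega+E)u,\ (k+\beta\Lambda)u-p\big).
\end{gather*}
They are Hermitian for real $k$, and $T_E(k)=T_E(0)+k\Sigma$. The vectors
$$\Phi_j:=|v_j|^{-1/2}\big(\varphi_j,(k_j+\beta\Lambda)\varphi_j\big)$$
satisfy $T_E(k_j)\Phi_j=0$. We shall need the Hermitian matrix
\begin{equation}\label{b}
b_{jl}:=\langle\Phi_j,B\Phi_l\rangle=\frac{(k_j+k_l)(\varphi_j,\Lambda\varphi_l)+2\beta(\Lambda\varphi_j,\Lambda\varphi_l)}{|v_jv_l|^{1/2}} .
\end{equation}

\begin{lemma}\label{pencil}
We have $\langle\Phi_j,\Sigma\Phi_l\rangle=\sigma_j\delta_{jl}$. There is $\gamma>0$ such that
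$$T_E(k)^{-1}=\sum_j\sigma_j\frac{\Phi_j\langle\Phi_j,\cdot\rangle}{k-k_j}+G_E(k),$$
where $G_E(k):\K^*\to\K$ is holomorphic and uniformly bounded for $|\operatorname{Im}k|<5\gamma$.
\end{lemma}

\begin{proof}
If $k_j\ne k_l$, the first claim follows from $(k_j-k_l)\Sigma=T_E(k_j)-T_E(k_l)$. If $k_j=k_l$, it follows by differentiating $(\phi_\ell,h_\beta(k)\phi_{\ell'})=\lambda_\ell\delta_{\ell\ell'}$ in $k$.

The solution of $T_E(k)(u,p)=(f_1,f_2)$ is
$$u=(h_\beta(k)-E)^{-1}\big(f_1+(k+\beta\Lambda)f_2\big),\qquad p=(k+\beta\Lambda)u-f_2 .$$
If $|\operatorname{Im}k|\le1$ and $|\operatorname{Re}k|$ is large, \eqref{coer} gives $\|\nabla u\|+|k|\|u\|\le C\|(f_1,f_2)\|$. So $T_E(k)^{-1}$ is bounded in this region.

Near a real point $(k_0,E_0)$ with $E_0\in J$, the resolvent $(h_\beta(k)-E)^{-1}$ differs by a jointly holomorphic function from the finite sum
$$\sum_{\ell:\ \lambda_\ell(k_0)=E_0}\frac{\phi_\ell(k)\langle\phi_\ell(\bar k),\cdot\rangle}{\lambda_\ell(k)-E}.$$
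Each denominator is $k-k_j(E)$ times a holomorphic function which equals $v_j\ne0$ at $k=k_j(E)$. This gives the stated polar part and shows that $G_E(k)$ is jointly holomorphic near $(k_0,E_0)$. Compactness finishes the proof.
\end{proof}

\section{The amplitudes of a solution}\label{s-ampl}

Let $g=\beta-\eps$ be bounded. To a function $u$ we associate $U:=(u,(D+g\Lambda)u)$. A direct computation gives
\begin{equation}\label{sys}
T_E(D)U=\eps BU+((H_g-E)u,0).
\end{equation}
A \emph{solution} at energy $E$ is a $U\in L^2_{\rm loc}(\R;\K)$ with $T_E(D)U=\eps BU$. Equivalently, $u$ is a local weak solution of $H_gu=Eu$ with the Dirichlet condition, and we use the word for both $u$ and $U$. Introduce the norms
$$\|U\|_*:=\|e^{-\gamma|x|}U\|_{L^2(\R)},\qquad \|U\|_{(y)}:=\|e^{-4\gamma|x-y|}U\|_{L^2(\R)} .$$
A solution is \emph{tempered} if $\|U\|_*<\infty$.

Suppose that $T_E(D)U=F$ with $U\in L^2_{\rm loc}(\R;\K)$ and $F\in L^2_{\rm loc}(\R;\K^*)$. Then $\Sigma U\in H^1_{\rm loc}(\R;\K^*)$, and
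\begin{equation}\label{point}
\|\Sigma U(x)\|\le C\big(\|U\|_{L^2(x,x+1)}+\|F\|_{L^2(x,x+1)}\big).
\end{equation}
The \emph{amplitudes} $a_j(x):=\sigma_j\langle\Phi_j,\Sigma U(x)\rangle$ of $U$ satisfy
\begin{equation}\label{ode}
(D-k_j)a_j=\sigma_j\langle\Phi_j,F\rangle .
\end{equation}
We write $a=(a_j)$ and $\Phi a=\sum_j a_j\Phi_j$.

\begin{lemma}\label{basic}
Let $\|F\|_{(y)}<\infty$. For each vector $\ba$ there is exactly one $U$ with $\|U\|_{(y)}<\infty$, $T_E(D)U=F$ and $a(y)=\ba$. It satisfies
$$\|U-\Phi a\|_{(y)}\le C\|F\|_{(y)},\qquad \|U\|_{(y)}\le C(|\ba|+\|F\|_{(y)}),$$
with $C$ independent of $y$. For $y=0$ the same holds with the norm $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Let $\kappa\in\{\gamma,4\gamma\}$. By Lemma \ref{pencil} and the Paley--Wiener theorem, $G_E(D)$ is bounded for the weights $e^{\pm\kappa(x-y)}$. Splitting $F$ at $x=y$, we see that it is bounded for the weight $e^{-\kappa|x-y|}$. Integration of \eqref{ode} from $y$ is also bounded for this weight.

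If $U$ has compact support, the Fourier transform and \eqref{ode} give
$$U=\Phi a+G_E(D)F.$$
This identity extends to all $U$ of finite weighted norm by a cut-off argument, because $T_E(D)(\chi U)=\chi F+(D\chi)\Sigma U$. It implies uniqueness and both estimates. Conversely, solve \eqref{ode} with $a(y)=\ba$ and define $U$ by this formula. Lemma \ref{pencil} gives $T_E(D)U=F$. The amplitudes of $U$ are the $a_j$, since the $\Phi_j$ are linearly independent.
\end{proof}

For a solution put $c_j:=e^{-ik_jx}a_j$, and define the matrix $\B(x,E)$ by
$$\B_{jl}(x,E):=i\sigma_jb_{jl}e^{-i\nu_{jl}x}.$$

\begin{lemma}\label{dyad}
Suppose that $\|\eps\|_\infty\le A$ and $|\eps(x)|\le A/x$ for $x>0$. There are $C_A$ and $L_A$ such that the following holds for $L\ge L_A$, $x,y\in[L,2L]$ and every tempered solution, with $e_L:=e^{-\gamma L}\|U\|_*$:
\begin{gather}
|a(x)|+\|U\|_{L^2(x,x+1)}\le C_A(|a(y)|+e_L),\label{d1}\\
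\|U-\Phi a\|_{L^2(x,x+1)}\le C_AL^{-1}(|a(L)|+e_L),\label{d2}\\
c'=\eps\B c+r,\qquad \int_L^{2L}|r|\,dx\le C_AL^{-1}(|a(L)|+e_L).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Splitting the integral at $x/2$, we get
$$\|\eps U\|_{(x)}\le 2Ax^{-1}\|U\|_{(x)}+Ae^{-3\gamma x/2}\|U\|_* .$$
For large $L$, Lemma \ref{basic} with $F=\eps BU$ then yields
$$\|U\|_{(x)}\le C_A(|a(x)|+e_L),\qquad \|U-\Phi a\|_{(x)}\le C_AL^{-1}(|a(x)|+e_L).$$
By \eqref{ode}, $|c(x)-c(y)|\le C_AL^{-1}(|a(y)|+e_L)$ if $|x-y|\le1$. Iterating this at most $L+1$ times gives \eqref{d1}, and hence \eqref{d2}. Finally, $r_j=i\sigma_je^{-ik_jx}\eps\langle\Phi_j,B(U-\Phi a)\rangle$, so \eqref{d3} follows from \eqref{d2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

Let $J$ be a compact interval disjoint from $\T$, and let $P(\cdot)$ be the spectral measure of $H=H_g$. We work at $+\infty$, with $\beta=\beta_+$ and $\eps=\beta_+-g$. The reflection $x\mapsto-x$ gives the same statements at $-\infty$, and we use one $\gamma$ for both ends. In this section $L$ runs through the sufficiently large powers of $2$, and constants may depend on $g$ and $J$.

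\subsection{Backscattering}
Put $F_{jl}(x):=\int_L^x\eps(t)e^{-i\nu_{jl}t}dt$ and
$$\Theta_L(E)^2:=L^{-2}+\sum_{\sigma_j\ne\sigma_l}\Big(|F_{jl}(2L)|^2+\frac1L\int_L^{2L}|F_{jl}(x)|^2dx\Big).$$

\begin{lemma}\label{sieve}
{\rm(i)} Every tempered solution at energy $E\in J$ satisfies
$$\big||a(2L)|^2-|a(L)|^2\big|\le C\,\Theta_L(E)\,(|a(L)|^2+e_L^2).$$
{\rm(ii)} For every finite Borel measure $\rho$ on $J$,
$$\int\Theta_L^2\,d\rho\le C\sup\{\rho(\Delta):\ \Delta\text{ an interval},\ |\Delta|\le1/L\}.$$
\end{lemma}

\begin{proof}
Since $(b_{jl})$ is Hermitian, \eqref{d3} gives
$$(|c|^2)'=\sum_{j,l}i(\sigma_j-\sigma_l)b_{jl}F_{jl}'\,\bar c_jc_l+2\operatorname{Re}(c,r).$$
The terms with $\sigma_j=\sigma_l$ vanish. Integrate the others by parts over $[L,2L]$, and use $|F_{jl}|\le C$, $|c'|\le C|c|/L+|r|$ and Lemma \ref{dyad}. This proves (i).

For (ii) we use Gallagher's proof of the large sieve \cite{Ga}. Call the supremum $\rho^*$. If $\sigma_j\neq\sigma_l$, then $\nu_{jl}'=1/v_j-1/v_l$ does not vanish on $J$. So the image of $\rho$ under $\nu_{jl}$ gives mass at most $C\rho^*$ to each interval $I$ of length $1/L$. Fix $x\in[L,2L]$ and let $f(\nu)=\int_L^x\eps(t)e^{-i\nu t}dt$. We have
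$$\sup_I|f|^2\le 2L\int_I|f|^2+2L^{-1}\int_I|f'|^2 .$$
Summing over a partition of $\R$ into such intervals and using Plancherel's theorem, we get
$$\int|F_{jl}(x)|^2d\rho\le C\rho^*L\int_L^{2L}\eps^2\,dt\le C\rho^* .$$
Finally, $L^{-2}\rho(J)\le C\rho^*$.
\end{proof}

Let $C_1$ be the constant in \eqref{d1}. Fix a power $L_0$ of $2$ so large that the preceding estimates hold for $L\ge L_0$ and $e^{\gamma L_0}\ge2C_1$. Call a tempered solution \emph{evanescent at $+\infty$} if $|a(L)|\le2C_1e_L$ for all $L\ge L_0$.

\begin{lemma}\label{dich}
{\rm(i)} At each $E\in J$, the solutions evanescent at $+\infty$ form a subspace of finite codimension in the space of tempered solutions.

{\rm(ii)} There is a finite set $Z_+\subset J$ such that every tempered solution at an energy $E\in J\setminus Z_+$ with $|a(L)|^2=O(L^{-1/4})$ is evanescent at $+\infty$.
\end{lemma}

\begin{proof}
Suppose $|a(L)|>2C_1e_L$ for some $L\ge L_0$. By \eqref{d1},
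$$|a(2L)|\ge\frac{|a(L)|}{2C_1}>e_L\ge2C_1e_{2L}.$$
So the inequality persists at all later scales, and $|a(L)|$ is bounded below by a negative power of $L$. Hence a solution is evanescent exactly when $a(L)$ decays faster than all powers, which is a linear condition. Let $V$ be a finite-dimensional space of tempered solutions with no non-zero evanescent element. By persistence and the compactness of the unit sphere of $V$, the map $U\mapsto a(L)$ is injective on $V$ for large $L$. So $\dim V$ is at most the number of modes, which proves (i).

For a non-evanescent solution and large $L$, Lemma \ref{sieve}(i) gives
$$|a(2L)|^2\ge\max\{(2C_1)^{-2},\,1-C\Theta_L\}\,|a(L)|^2\ge e^{-C_2\Theta_L}|a(L)|^2,$$
with $C_2$ independent of the solution and of $E$. If also $|a(L)|^2=O(L^{-1/4})$, then by iteration and the Cauchy--Schwarz inequality
\begin{equation}\label{Z}
\liminf_{m\to\infty}\frac1m\sum_{i=1}^m\Theta_{2^i}(E)^2\ge c_0:=\Big(\frac{\log2}{4C_2}\Big)^2 .
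\end{equation}
Let $Z_+$ be the set of $E\in J$ satisfying \eqref{Z}. Take $N$ distinct points of $Z_+$ and apply Lemma \ref{sieve}(ii) to their counting measure. For large $L$ the supremum there equals $1$. Hence $Nc_0\le C$.
\end{proof}

\subsection{Decay of the singular generalized eigenfunctions}
We recall the usual eigenfunction expansion (cf.\ \cite[Section C.5]{Si1}) in the form we need. Let $\mathcal X$ be the Hilbert space of those $u$ for which $\chi u\in H^1_0(\Omega)$, where $\chi:=e^{-\gamma|x|}$, normed by $\|U\|_*$. The heat kernel of $\mathcal H_\theta$ is dominated by the free one, so $\chi P(J)$ is Hilbert--Schmidt. Sum the identity $Q_g[\chi u]=\operatorname{Re}(\chi u,\chi Hu)+\|\chi'u\|^2$ over an orthonormal basis of $\operatorname{Ran}P(J)$. This shows that the embedding $\operatorname{Ran}P(J)\to\mathcal X$ is Hilbert--Schmidt too.

By the spectral theorem, there is a unitary map $\mathcal U:L^2(\Xi,d\xi)\to\operatorname{Ran}P(J)$, with $(\Xi,d\xi)$ a $\sigma$-finite measure space, which turns $H$ into multiplication by a function $E(\xi)\in J$. As a Hilbert--Schmidt map into $\mathcal X$ it has a kernel:
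$$\mathcal Uf=\int f(\xi)u_\xi\,d\xi,\qquad \int\|U_\xi\|_*^2\,d\xi<\infty .$$
Test the identity $H\mathcal Uf=\mathcal U(Ef)$ against a countable dense set of compactly supported functions. We find that almost every $U_\xi$ is a tempered solution at energy $E(\xi)$, and it is non-zero because $\mathcal U$ is injective. For a bounded functional $\ell$ on $\mathcal X$ and a Borel set $\Delta\subset J$,
\begin{equation}\label{pars}
\int_{E(\xi)\in\Delta}|\ell(u_\xi)|^2d\xi=\sup\{|\ell(u)|^2:\ u\in\operatorname{Ran}P(\Delta),\ \|u\|\le1\}.
\end{equation}
Let $a(x,\xi)$ be the amplitudes of $U_\xi$, and define measures on $J$ by
$$\rho_L(\Delta):=\int_{E(\xi)\in\Delta}|a(L,\xi)|^2d\xi .$$

\begin{lemma}\label{weg}
If $\Delta\subset J$ is an interval with $|\Delta|\le1/L$, then $\rho_L(\Delta)\le C/L$.
\end{lemma}

\begin{proof}
Fix $E_0\in\Delta$ and consider the functionals
$$\ell_j(u):=\int_L^{L+1}e^{-ik_j(E_0)(x-L)}\sigma_j\langle\Phi_j(E_0),\Sigma U(x)\rangle\,dx .$$
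Let $u\in\operatorname{Ran}P(\Delta)$ with $\|u\|\le1$, and call the integrand $f_j$. Then $\|U\|_{L^2(\R)}\le C$, and the right-hand side of \eqref{sys} at energy $E_0$ has norm at most $C/L$ in $L^2(L,2L)$. By \eqref{ode},
$$\|f_j\|_{L^2(L,2L)}\le C,\qquad \|f_j'\|_{L^2(L,2L)}\le C/L.$$
Thus $|f_j|^2\le C/L$ on $[L,2L]$, and \eqref{pars} is at most $C/L$ for $\ell=\ell_j$.

If $E(\xi)\in\Delta$, then \eqref{ode}, \eqref{d1} and the smooth dependence of the modes on $E$ give
$$|\ell_j(u_\xi)-a_j(L,\xi)|\le CL^{-1}\|U_\xi\|_{L^2(L,L+1)}\le CL^{-1}\big(|a(L,\xi)|+e^{-\gamma L}\|U_\xi\|_*\big).$$
For large $L$ it follows that $|a(L,\xi)|^2\le C\sum_j|\ell_j(u_\xi)|^2+e^{-2\gamma L}\|U_\xi\|_*^2$. It remains to integrate in $\xi$.
\end{proof}

\begin{prop}\label{decay}
Let $S\subset J$ be a Borel set of Lebesgue measure zero. Then $|a(L,\xi)|^2=O(L^{-1/4})$ for almost every $\xi$ with $E(\xi)\in S$.
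\end{prop}

\begin{proof}
Lemma \ref{weg} gives $\rho_L(J)\le C$, and together with Lemma \ref{sieve}(ii) it gives $\int\Theta_L^2d\rho_L\le C/L$. By Lemma \ref{sieve}(i) and the Cauchy--Schwarz inequality, the total variation of $\rho_{2L}-\rho_L$ is at most
$$C\int\Theta_L\,d\rho_L+Ce^{-2\gamma L}\le CL^{-1/2}.$$
So $\rho_L$ converges in total variation to a measure $\rho_\infty$, at the rate $L^{-1/2}$. For every interval $\Delta$, Lemma \ref{weg} implies $\rho_L(\Delta)\le C(|\Delta|+1/L)$. Hence $\rho_\infty$ is absolutely continuous, and $\rho_L(S)\le CL^{-1/2}$. Therefore $\sum_LL^{1/4}\rho_L(S)<\infty$, which proves the claim.
\end{proof}

\subsection{End of the proof}
A solution evanescent at both ends satisfies $\|(1+|x|)U\|_{L^2(\R)}\le C\|U\|_*$ by \eqref{d1}. It is thus an eigenfunction, and $\|U\|_*\le C\|u\|$. The normalized solutions of this kind with energies in $J$ lie in one compact subset of $L^2(\Omega)$, which contains no infinite orthonormal sequence. So they occur only at a finite set $Z_0$ of energies, and at each of these they span a finite-dimensional space. By Lemma \ref{dich}(i), applied at both ends, every eigenvalue in $J$ has finite multiplicity.

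Choose a null set $S\subset J$ carrying the point and singular continuous parts of $H$ in $J$. By Proposition \ref{decay} and Lemma \ref{dich}(ii), applied at both ends, $E(\xi)$ belongs to the finite set $Z:=Z_0\cup Z_+\cup Z_-$ for almost every $\xi$ with $E(\xi)\in S$. Hence $P(S\setminus Z)=0$. This proves (a), and also (b), since $\T$ is countable.

If $J$ lies below both $E_{\beta_\pm}$, there are no modes. All tempered solutions are then evanescent at both ends, and $P(J)$ has finite rank. If $E\ge E_{\beta_+}$, then $E=\lambda_\ell(k)$ for some $\ell$ and $k$. Take $0\ne\zeta\in C_0^\infty(1,2)$ and put $u_L:=L^{-1/2}\zeta(x/L)e^{ikx}\phi_\ell(k)$. These functions have constant norm and $(H-E)u_L\to0$ in $H^{-1}(\Omega)$, so $E\in\sigma(H)$. The same holds for $E\ge E_{\beta_-}$. Now (c) follows from (a) and (b). \qed

\section{Control of the amplitudes}\label{s-control}

From now on we assume (G1) or (G2). Let $\Sp$ be the group of real-linear maps of $\C^n$ which preserve the symplectic form
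$$\varpi(a,a'):=\operatorname{Im}\sum_{j=1}^n\bar a_ja_j'.$$
We identify $\C^n$ with the vectors $(a_j)_{j=\pm1,\dots,\pm n}$ such that $a_{-j}=\bar a_j$.

\begin{lemma}\label{good}
There are $n\ge1$, a compact interval $J\subset(E_\beta,\infty)\setminus\T_\beta$ of positive length, and a set $\mathcal Z$, stable under real scalings and generating the Lie algebra of $\Sp$, with the following properties.
\begin{itemize}
\item[(i)] The modes can be labelled $\pm1,\dots,\pm n$, with $\sigma_j=\operatorname{sgn}j$, $k_{-j}=-k_j$ and $\varphi_{-j}=\bar\varphi_j$.
\item[(ii)] If $j\ne l$, then $\nu_{jl}'\neq0$ on $J$, and $\nu_{jl}(J)\cap\nu_{j'l'}(J)=\emptyset$ unless $(j',l')$ equals $(j,l)$ or $(-l,-j)$.
\item[(iii)] For each $Z\in\mathcal Z$ there are $j\ne l$ and a continuous $z:J\to\C$ such that, for all $E\in J$, the mean value in $x$ of $2\operatorname{Re}\big(z(E)e^{i\nu_{jl}(E)x}\big)\B(x,E)$ equals $Z$.
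\end{itemize}
\end{lemma}

\begin{proof}
Assume (G1). The operator $h_\beta(0)$ is real and elliptic, and $\omega$ is connected. So $E_\beta$ is simple, with an eigenfunction $\phi$ which is positive in $\omega$. If $\Lambda\phi=0$, the extension of $\phi$ by zero is radial, contrary to (G1). The lowest band is even, and by Lemma \ref{thr} it has a non-degenerate global minimum at $k=0$. For $E$ slightly above $E_\beta$ there are therefore exactly two modes $\pm k_1$, and we may assume $\varphi_{\pm1}\to\phi$ as $E\downarrow E_\beta$. By \eqref{b},
$$v_1b_{1,-1}\to2\beta\|\Lambda\phi\|^2\ne0.$$
Take $n=1$ and a short interval $J$ close to $E_\beta$. Then (i) and (ii) hold. The frequency $\nu_{1,-1}$ produces all the maps $c\mapsto s\bar c$, $s\in\C$, and these generate $\mathfrak{sl}(2,\R)$.

Assume (G2). For $\mu_n<E<\mu_{n+1}$ the modes are $k_{\pm j}=\pm\sqrt{E-\mu_j}$, $j\le n$, with the real eigenfunctions $\varphi_j$. The functions $k_1,\dots,k_n$ are analytic and linearly independent, and the velocities $v_j=2k_j$ are distinct. So (ii) holds on a short interval around a generic energy. If $j$ and $l$ are joined in the graph, then $b_{jl}\neq0$ and $b_{j,-l}=b_{l,-j}\ne0$ by \eqref{b}. The frequencies $k_j-k_l$ and $k_j+k_l$ produce, for all $s\in\C$, the vector fields
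$$(c_j',c_l')=(sc_l,-\bar sc_j)\qquad\text{and}\qquad(c_j',c_l')=(s\bar c_l,s\bar c_j).$$
Since the graph is connected, those of the first kind generate $\mathfrak{su}(n)$. The group $SU(n)$ acts irreducibly on the complex symmetric matrices $Y$. Hence the conjugates of the fields of the second kind span all the maps $c\mapsto Y\bar c$. These maps and their commutators span the Lie algebra of $\Sp$.
\end{proof}

We fix this $J$. The next lemma produces short perturbations, called \emph{impulses}, which act independently at different energies.

\begin{lemma}\label{imp}
Given a finite set $\mathcal C\subset\Sp$ and $N\in\mathbb N$, there is a constant $K$ with the following property. Let $E_1,\dots,E_N\in J$ have mutual distances at least $d\in(0,1]$, let $M_1,\dots,M_N\in\mathcal C$, and let $I$ be an interval of length $\ell\ge1$. Then there is a real $\eps_I\in C_0^\infty(I)$ with $|\eps_I|+|\eps_I'|\le K/\ell$ such that, for every $i$, the propagator of
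$$c'=\eps_I\B(x,E_i)c$$
across $I$ differs from $M_i$ by at most $K/(d\ell)$. The propagators across subintervals have norm at most $K$.
\end{lemma}

\begin{proof}
As $\Sp$ is connected, each element of $\mathcal C$ is a finite product of factors $e^Z$ with $Z\in\mathcal Z$. Divide $I$ into equal subintervals, one for each factor of each $M_i$, taken in order. Fix $\zeta\in C_0^\infty(0,1)$, real and with integral $1$. On the subinterval $(y,y+\ell')$ assigned to a factor $e^Z$ of $M_i$, put
$$\eps_I(x):=\zeta_1(x)\cdot2\operatorname{Re}\big(z(E_i)e^{i\nu_{jl}(E_i)x}\big),\qquad \zeta_1(x):=\frac1{\ell'}\zeta\Big(\frac{x-y}{\ell'}\Big),$$
with $j,l,z$ from Lemma \ref{good}(iii). The bound on $\eps_I$ is clear, and it bounds all the propagators.

By Lemma \ref{good}(ii), $\eps_I\B(x,E_{i'})-\delta_{ii'}\zeta_1Z$ is $\zeta_1$ times a bounded trigonometric polynomial whose frequencies have modulus at least $cd$. Its primitive vanishing at $y$ is therefore $O(1/(d\ell))$. An integration by parts in Duhamel's formula shows that the propagator across the subinterval is $e^{\delta_{ii'}Z}+O(1/(d\ell))$. Multiplying these propagators finishes the proof.
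\end{proof}

\begin{lemma}\label{contr}
There are a finite set $\mathcal C_0\subset\Sp$ and a constant $C$ such that for all $a,a'\in\C^n$ some $M\in\mathcal C_0$ satisfies
$$|Ma|^2+|Ma'|^2\le\tfrac1{32}(|a|^2+|a'|^2)+C|\varpi(a,a')| .$$
\end{lemma}

\begin{proof}
We may assume $|a|^2+|a'|^2=1$. If $\varpi(a,a')=0$, both vectors lie in a Lagrangian subspace, which a symplectic map can contract by any factor. By compactness, finitely many maps serve for a neighbourhood of all such pairs. Outside this neighbourhood $|\varpi|$ is bounded below, and we take $M=1$.
\end{proof}

Because of the evanescent modes, the solution at a point depends on $\eps$ on both sides of that point. We now show that this dependence is weak.

\begin{lemma}\label{cauchy}
There is $\eps_0\in(0,1]$ such that the following holds whenever $\|\eps\|_\infty\le\eps_0$. For $E\in J$ and $\ba\in\C^n$ there is a unique tempered solution with $a(0)=\ba$. Its component $u$ is real, $a(x)\in\C^n$, and $\|U\|_*\le C|\ba|$.

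{\rm(i)} Let $\tilde U$ correspond to $(\tilde\eps,\tilde E,\ba)$, where $\|\tilde\eps\|_\infty\le\eps_0$ and $\tilde\eps=\eps$ on $[-3L/2,3L/2]$, $L\ge2$. Then
$$\|U-\tilde U\|_{L^2(-L,L)}+\sup_{|x|\le L}|a-\tilde a|\le C\big(e^{-\gamma L/2}+|E-\tilde E|e^{4\gamma L}\big)|\ba| .$$

{\rm(ii)} Let $\eps$ also satisfy the hypothesis of Lemma \ref{dyad}, and let $U^\pm$ correspond to $(\eps,E\pm\delta,\ba)$. Then, for $L\geq L_A$,
\begin{multline*}
\Big|\varpi(a^-(L),a^+(L))-\delta\int_0^L(u^-,u^+)\,dx\Big|\le C_0\delta|\ba|^2\\
+C_A(L^{-1}+\delta)\big(|a^+(L)|^2+|a^-(L)|^2+e^{-2\gamma L}|\ba|^2\big),
\end{multline*}
where $C_0$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Existence, uniqueness and the bound follow from Lemma \ref{basic} by contraction. The function $\bar u$ is a solution with amplitudes $\overline{a_{-j}}$, so uniqueness shows that $u$ is real and $a(x)\in\C^n$.

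The difference $V=\tilde U-U$ satisfies
$$T_E(D)V=\eps BV+(\tilde\eps-\eps)B\tilde U+(\tilde E-E)(\tilde u,0).$$
By \eqref{point}, its amplitudes at $x=0$, taken at energy $E$, are $O(|E-\tilde E||\ba|)$. For small $\eps_0$, Lemma \ref{basic} gives
\begin{equation}\label{lip}
\|V\|_{(0)}\le C\big(|E-\tilde E||\ba|+\|(\tilde\eps-\eps)\tilde U\|_{(0)}\big).
\end{equation}
The last term is at most $Ce^{-9\gamma L/2}|\ba|$. Together with \eqref{point}, this proves (i).

For (ii) let $W:=\langle U^-,\Sigma U^+\rangle$. Testing the two equations against cut-offs of $u^\mp$ gives Green's formula $W'=2i\delta(u^-,u^+)$. We have $\langle U^-,\Sigma U^-\rangle=0$, because the first component of $U^-$ is real and the second is imaginary. Hence \eqref{lip} shows that the mean of $W$ over $[0,1]$ is $O(\delta|\ba|^2)$. By Lemmas \ref{pencil} and \ref{dyad}, the mean of $W$ over $[L,L+1]$ equals
$$\sum_j\sigma_j\overline{a_j^-(L)}\,a_j^+(L)=2i\varpi(a^-(L),a^+(L))$$
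up to an error bounded by the last term in (ii). Subtract the two means. The contributions of the two unit intervals to $\delta\int(u^-,u^+)$ are covered by the same error terms.
\end{proof}

We call $\ba=a(0)$ the \emph{data} of the solution.

\section{Proof of Theorem \ref{sharp}}\label{s-sharp}

\subsection{Preliminaries}
Suppose $\eps=0$ on $[-R_0,R_0]$. Then $|a(x)|=|\ba|$ on this interval. By \eqref{point} and Caccioppoli's inequality, $|a(x)|\le C\|u\|_{L^2(x-1,x+2)}$. We may therefore fix $R_0$ so large that every solution satisfies
\begin{equation}\label{R0}
\|u\|^2_{L^2(0,R_0)}\ge4C_0|\ba|^2,
\end{equation}
and likewise on $(-R_0,0)$. Let $\mathfrak A$ be the class of real $\eps\in C^\infty(\R)$ which vanish on $[-R_0,R_0]$ and satisfy $\|\eps\|_\infty\le\eps_0$ and $|\eps|+|\eps'|=O(1/|x|)$.

We build such functions by adding impulses, moving outwards on both half-lines with the same schedule. We describe only $x>0$. The reflection $x\mapsto-x$ replaces $\beta$ by $-\beta$, preserves our hypotheses, and gives the construction for $x<0$.

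Suppose that the part built so far is supported in $[-L,L]$. The amplitudes at $L$ computed with this part will be called \emph{predicted}. If nothing is added later in $[-3L/2,3L/2]$, then by Lemma \ref{cauchy}(i) they differ from the final amplitudes by $O(e^{-\gamma L/2}|\ba|)$. Impulses are always chosen from predicted amplitudes. All our estimates refer to the final $\eps$, which will obey a bound $|\eps|\le A/|x|$ known in advance.

Let an impulse be designed to realize $M$ at the energy $E$. For a solution whose energy is within $\delta$ of $E$, we now put $c_j:=e^{-ik_j(E)x}a_j$. By \eqref{d3},
\begin{equation}\label{det}
c'=\eps\B(x,E)c+O(\delta)c+r .
\end{equation}
Suppose that $\eps$ consists on $[L,2L]$ of a single impulse placed in $[3L/2,2L]$, that $\delta L\le1$, and that $L$ is large in terms of $A$. Duhamel's formula and Lemmas \ref{dyad} and \ref{imp} give
\begin{equation}\label{step}
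\begin{gathered}
|c(2L)-Mc(L)|\le\Big(\frac K{dL}+K\delta L+\frac{C_A}L\Big)(|c(L)|+e_L),\\
\|u\|_{L^2(L,2L)}^2\le KL(|c(L)|^2+e_L^2).
\end{gathered}
\end{equation}
Here $K$ depends only on $\mathcal C$ and $N$, and not on $A$.

\begin{lemma}\label{capt}
For each $N$ there is $K_N$ with the following property. Let $\eps\in\mathfrak A$ be supported in $[-L_0,L_0]$, with $|\eps|\le A/|x|$. Let $E_1,\dots,E_N\in J$ have mutual distances at least $d\in(0,1]$, and let $0\ne\ba_i\in\C^n$. Suppose that $L_0\ge K_N/d$ and that $L_0$ is large in terms of $A$ and $N$. Then $\eps$ can be modified within $\mathfrak A$, on $|x|\ge3L_0/2$ only, and with $|\eps|+|\eps'|\le K_N/|x|$ there, so that the solutions $u_i$ with energies $E_i$ and data $\ba_i$ become eigenfunctions and
$$\|u_i\|^2_{L^2(\pm x>L_0)}\le K_NL_0|a_i(\pm L_0)|^2+K_Ne^{-\gamma L_0/2}|\ba_i|^2 .$$
\end{lemma}

\begin{proof}
For $L=L_0,2L_0,4L_0,\dots$ place an impulse in $[3L/2,2L]$. Choose $M_i\in\mathcal C_0$ by applying Lemma \ref{contr} to the predicted value of $c_i(L)$ and the zero vector. For large $K_N$, \eqref{step} with $\delta=0$ gives
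$$|c_i(2L)|^2\le\tfrac14|c_i(L)|^2+Ce^{-\gamma L}|\ba_i|^2.$$
Multiply by $L$, sum over $L$, and use the second line of \eqref{step}. By \eqref{d1}, we also have $U_i\in L^2(\R;\K)$, so $u_i$ is an eigenfunction.
\end{proof}

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-3/2,3/2]$ and supported in $[-2,2]$. Put $\eps_X(x):=\chi(x/X)\eps(x)$.

\begin{lemma}\label{cut}
Let $\eps\in\mathfrak A$ and let $\psi$ be a real eigenfunction of $H_{\beta-\eps}$ with eigenvalue $E\in J$. Fix $A$. Let $\tilde\eps\in\mathfrak A$ agree with $\eps_X$ on $[-2X,2X]$ and satisfy $|\tilde\eps|\le A/|x|$. Let $u$ be the solution for $\tilde\eps$ which has the data of $\psi$ and an energy in $J$ within $e^{-5\gamma X}$ of $E$. Then, uniformly in $\tilde\eps$ and in that energy,
$$\|u-\psi\|_{L^2(-2X,2X)}^2+X|a(\pm2X)|^2\to0,\qquad X\to\infty .$$
\end{lemma}

\begin{proof}
The amplitudes of $\psi$ are square integrable. Averaging \eqref{d1} over $y\in[X,2X]$ shows that they are $o(X^{-1/2})$ at $\pm X$. By Lemma \ref{cauchy}(i), $u-\psi$ is exponentially small on $[-X,X]$, and so is the difference of the amplitudes at $\pm X$. Now apply \eqref{d1} to $u$ on $X\le|x|\le2X$.
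\end{proof}

\subsection{Splitting of eigenvalues}

\begin{prop}\label{split}
Let $\eps\in\mathfrak A$, and let $\psi_1,\dots,\psi_N$ be real normalized eigenfunctions of $H_{\beta-\eps}$ with distinct eigenvalues $E_i$ in the interior of $J$. For each $\eta>0$ there is $A$ such that, for all sufficiently large $X$, there are $\delta\in(0,\eta)$ and $\tilde\eps\in\mathfrak A$ with the following properties:
\begin{itemize}
\item[(i)] $\tilde\eps=\eps$ on $[-X,X]$, and $|\tilde\eps|+|\tilde\eps'|\le A/|x|$;
\item[(ii)] the $2N$ numbers $E_i\pm\delta$ are distinct eigenvalues of $H_{\beta-\tilde\eps}$ in the interior of $J$, with real normalized eigenfunctions $\psi_i^\pm$ such that
$$\|2^{-1/2}(\psi_i^++\psi_i^-)-\psi_i\|\le\eta.$$
\end{itemize}
\end{prop}

\begin{proof}
We use small parameters $t_0$ and $\tau$, chosen in this order. They determine $A$. After that $X$ is taken large, and finally $\delta\le e^{-5\gamma X}$ is taken small, with $L_1:=\tau/\delta$ equal to $X$ times a power of $2$. We write $o(1)$ for quantities which the last two choices make arbitrarily small. Constants $C$ do not depend on any of these parameters.

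We start from $\eps_X$. Let $u_i^\pm$ be the solutions for the final $\tilde\eps$ with energies $E_i\pm\delta$ and the data $\ba_i$ of $\psi_i$. Lemma \ref{imp} lets us treat all $i$ at once, so we drop this index. Both $c^+$ and $c^-$ are defined with the wave numbers $k_j(E)$; hence $\varpi(c^-,c^+)=\varpi(a^-,a^+)$. Put $m:=\|\psi\|^2_{L^2(0,\infty)}$. By \eqref{R0}, $0<4C_0|\ba|^2\le m\le1$.

\smallskip
\emph{Step 1: contraction up to the scale $1/\delta$.}
For $L=2X,4X,\dots,L_1/2$ place an impulse in $[3L/2,2L]$, choosing $M\in\mathcal C_0$ by Lemma \ref{contr} for the predicted pair $(c^-(L),c^+(L))$. Set
$$S(L):=|c^+(L)|^2+|c^-(L)|^2,\qquad I(L):=\|u^+\|_{L^2(0,L)}^2+\|u^-\|_{L^2(0,L)}^2 .$$
Since $\delta L\le\tau$, for small $\tau$ and large $X$ we get from \eqref{step}
$$S(2L)\le\tfrac18S(L)+C|\varpi(c^-(L),c^+(L))|+Ce^{-\gamma L}.$$
Lemma \ref{cauchy}(ii) and \eqref{step} now give
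\begin{align*}
S(2L)&\le\tfrac14S(L)+C\delta(1+I(L))+Ce^{-\gamma L},\\
I(2L)&\le I(L)+CL\big(S(L)+e^{-\gamma L}\big).
\end{align*}
By Lemma \ref{cut}, $XS(2X)=o(1)$ and $I(2X)=2m+o(1)$. As long as $I\le3$, the first inequality implies $\sum_L LS(L)\le C\tau+o(1)$. For small $\tau$ the second inequality then keeps $I\le3$. By induction this holds up to $L_1$, and we obtain
\begin{equation}\label{st1}
I(L_1)-I(2X)\le C\tau+o(1),\qquad S(L_1)\le C\delta+C(X/L_1)^2\le C\delta .
\end{equation}
In the variable $t=\delta x$ define
$$\pp(t):=\frac{c^++c^-}{2\sqrt\delta},\qquad \qq(t):=\frac{c^+-c^-}{2\sqrt\delta}.$$
At $t=\tau$ these vectors are bounded by $C$. By Lemmas \ref{cauchy}(ii) and \ref{cut} and by \eqref{st1},
$$\varpi(\pp(\tau),\qq(\tau))=\frac{\varpi(c^-(L_1),c^+(L_1))}{2\delta}\ge\frac12\Big(m-\frac m4-C\tau-o(1)\Big)\ge\frac m4 .$$
So the pair $(\pp(\tau),\qq(\tau))$ and its predicted value lie in a compact set $\mathcal D$ on which $\varpi>0$, and $\mathcal D$ is independent of the parameters.

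\smallskip
\emph{Step 2: two impulses at the scale $1/\delta$.}
Where $\tilde\eps=0$, a bounded increment $t$ multiplies $c_j^\pm$ by $\exp(\pm it/v_j+O(\delta))$, and $|\pp|^2+|\qq|^2$ is conserved. Let $\be:=(1,0,\dots,0)$ and $\alpha:=t_0/v_1(E)$; we may assume $\alpha<\pi/4$. In the limit $\delta\to0$, this free evolution has the trajectories
\begin{equation}\label{traj}
\pp=s\sin(\alpha-t/v_1)\,\be,\qquad \qq=is\cos(\alpha-t/v_1)\,\be,\qquad 0\le t\le t_0 .
\end{equation}
Given a pair in $\mathcal D$, define $s>0$ by $s^2\sin\alpha\cos\alpha=\varpi(\pp,\qq)$. The group $\Sp$ acts transitively on pairs with a given non-zero symplectic product. So some $M\in\Sp$ sends our pair to the initial point of \eqref{traj}. Along this trajectory $|\pp|^2\le C\tan\alpha\le Ct_0$, and its end point is $(0,is\be)$.

Choose $M'\in\Sp$ such that $|M'(is\be)|\le t_0$ for all the values of $s$ which occur. By the compactness of $\mathcal D$, we can take $M$ from a finite set, at the price of missing the initial point of \eqref{traj} by at most $t_0/(1+\|M'\|)$. This finite set and $M'$ depend on $t_0$ but not on $\tau$. Below, $K'$ denotes constants with the same dependence.

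Choose $M$ for the predicted pair; to make the rule unconditional, take $M=1$ if that pair is outside $\mathcal D$. Realize $M$ by an impulse on $3\tau/2\le t\le2\tau$, and $M'$ by an impulse on $t_0+2\tau\le t\le t_0+3\tau$. Add nothing else up to $t=T:=K_{2N}+1$. By \eqref{det} and Lemma \ref{imp}, the two impulses, and the free stretch before the first, are accurate up to errors $K'\tau+o(1)$. If $\tau$ is small in terms of $t_0$, we conclude that:
\begin{itemize}
\item $|\pp|\le K'$ from $t=\tau$ to the end of the first impulse, and during the second;
\item $|\pp|^2\le Ct_0$ between the two impulses;
\item $|\pp|+|\qq|\le Ct_0$ from the end of the second impulse up to $t=T$.
\end{itemize}
Put $f:=(u^++u^-)/2$ and $L_2:=T/\delta$. By \eqref{d2} and the smooth dependence of $\Phi_j$ on the energy,
\begin{equation}\label{st2}
\|f\|^2_{L^2(L_1,L_2)}\le C\int_\tau^T|\pp|^2dt+o(1)\le Ct_0^2+K'\tau+o(1).
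\end{equation}
Moreover, $L_2S(L_2)\le Ct_0^2$. The two impulses satisfy $|\tilde\eps|+|\tilde\eps'|\le K'T/(\tau|x|)$.

\smallskip
\emph{Step 3: conclusion.}
The $2N$ energies have mutual distances at least $2\delta$, and $L_2\ge K_{2N}/(2\delta)$. We complete $\tilde\eps$ by Lemma \ref{capt} with $L_0=L_2$. Then $u^\pm$ are eigenfunctions, and
$$\|u^\pm\|^2_{L^2(x>L_2)}\le Ct_0^2+o(1).$$
Each piece of $\tilde\eps$ obeys (i) with a constant which is independent of $X$ and $\delta$, and this defines $A$. For large $X$ we have $\tilde\eps\in\mathfrak A$.

Let $\eta_1\in(0,1)$. By Lemma \ref{cut}, \eqref{st1}, \eqref{st2} and their analogues for $x<0$, the parameters can be chosen so that
$$\|u^\pm-\psi\|_{L^2(-2X,2X)}\le\eta_1,\qquad \|f\|_{L^2(|x|>2X)}\le\eta_1,\qquad \|f-\psi\|\le\eta_1 .$$
Put $\tilde f:=(u^+-u^-)/2$. The real functions $u^+$ and $u^-$ are orthogonal, so $\|\tilde f\|=\|f\|=1+O(\eta_1)$. Since $\tilde f$ is small for $|x|<2X$ and $f$ is small for $|x|>2X$, we have $(f,\tilde f)=O(\eta_1)$. Hence $\|u^\pm\|^2=\|f\pm\tilde f\|^2=2+O(\eta_1)$. For small $\eta_1$ the functions $\psi^\pm:=u^\pm/\|u^\pm\|$ satisfy (ii).
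\end{proof}

\subsection{End of the proof}
(a) Apply Lemma \ref{capt} to the zero function, with $N=1$, an interior point $E_0$ of $J$, and $L_0$ large. We obtain $\eps^{(0)}\in\mathfrak A$ satisfying \eqref{env}, for which $E_0$ is an eigenvalue with a real eigenfunction.

Now apply Proposition \ref{split} repeatedly. At stage $m$ we have $\eps^{(m)}\in\mathfrak A$ and $2^m$ real orthonormal eigenfunctions with the eigenvalues $E_0\pm\delta_1\pm\dots\pm\delta_m$. Let $f_m$ be $2^{-m/2}$ times their sum. In passing to stage $m+1$, take $\eta\le4^{-m}$, and also $\eta\le\delta_m/3$ if $m\ge1$. Once $A$ is known, take $X\ge m+1$ so large that $A/X\le2^{-m}$ and $w(t)\ge2A$ for $t\ge X$. Then \eqref{env} is preserved and $\|f_{m+1}-f_m\|\le2^{m/2}\eta$.

The functions $\eps^{(m)}$ stabilize on compact sets and converge uniformly to a smooth $\eps$ satisfying \eqref{env}. By \eqref{form}, $H_{\beta-\eps^{(m)}}\to H_{\beta-\eps}$ in the norm resolvent sense. The vectors $f_m$ converge to a unit vector $f$. The spectral measure of $f$ for $H_{\beta-\eps}$ is thus the weak limit of the spectral measures of $f_m$ for $H_{\beta-\eps^{(m)}}$. This limit is the distribution of
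$$E_0+\sum_{m\ge1}\pm\delta_m$$
with independent fair signs. Since $\delta_{m+1}\le\delta_m/3$, it has no atoms and is supported on a Cantor subset of $J$ of Lebesgue measure zero. This proves (a).

(b) Enumerate the given set as $E_1,E_2,\dots$, and start from the zero function. Suppose that $\eps^{(m)}\in\mathfrak A$ satisfies \eqref{env} and has real eigenfunctions at $E_1,\dots,E_m$. Replace it by $\eps^{(m)}_X$ and apply Lemma \ref{capt} with $L_0=2X$, using the data of these eigenfunctions and any non-zero data at $E_{m+1}$. By Lemmas \ref{capt} and \ref{cut}, the old eigenfunctions change by $o(1)$ in $L^2(\Omega)$ as $X\to\infty$.

Choose $X\geq m+1$ so large that \eqref{env} is preserved, the coefficient changes by at most $2^{-m}$ in $L^\infty$, and each old eigenfunction changes by at most $4^{-m-1}$ times its norm. For each $i$ the eigenfunctions at $E_i$ then converge to a non-zero limit. By norm resolvent convergence, this limit is an eigenfunction of the limiting operator with eigenvalue $E_i$. \qed

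\begin{thebibliography}{99}
\bibitem{BKR} Ph. Briet, H. Kova\v r\'ik, G. Raikov, \emph{Scattering in twisted waveguides}, J. Funct. Anal. \textbf{266} (2014), 1--35; arXiv:1109.2111.
\bibitem{BKRS} Ph. Briet, H. Kova\v r\'ik, G. Raikov, E. Soccorsi, \emph{Eigenvalue asymptotics in a twisted waveguide}, Comm. Partial Differential Equations \textbf{34} (2009), 818--836.
\bibitem{Ga} P. X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.
\bibitem{JL} S. Jitomirskaya, W. Liu, \emph{Noncompact complete Riemannian manifolds with singular continuous spectrum embedded into the essential spectrum of the Laplacian, I. The hyperbolic case}, arXiv:1908.03808.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Ki} A. Kiselev, \emph{Imbedded singular continuous spectrum for Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{18} (2005), 571--603.
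\bibitem{KLS} A. Kiselev, Y. Last, B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.
\bibitem{KT} D. Krej\v ci\v r\'ik, R. Tiedra de Aldecoa, \emph{The nature of the essential spectrum in curved quantum waveguides}, J. Phys. A \textbf{37} (2004), 5449--5466.
\bibitem{Li} W. Liu, \emph{Absence of singular continuous spectrum for perturbed discrete Schr\"odinger operators}, arXiv:1809.07884.
\bibitem{Na} S. N. Naboko, \emph{Dense point spectra of Schr\"odinger and Dirac operators}, Theoret. and Math. Phys. \textbf{68} (1986), 646--653.
\bibitem{Ra} G. Raikov, \emph{Spectral asymptotics for waveguides with perturbed periodic twisting}, arXiv:1407.0757.
\bibitem{Si1} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.
\bibitem{Si2} B. Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. \textbf{125} (1997), 203--208.
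\bibitem{Ti} R. Tiedra de Aldecoa, \emph{Time delay and short-range scattering in quantum waveguides}, Ann. Henri Poincar\'e \textbf{7} (2006), 105--124.
\end{thebibliography}
\end{document}
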